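\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\spnewtheorem{ruleenv}{Rule}{\bfseries}{\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title{Semialgebraic Graph Representations Are Fixed-Parameter Tractable by Treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Semialgebraic Graph Representations and Treedepth}
\institute{}
\maketitle

\begin{abstract}
A \emph{semialgebraic representation} of a graph assigns a point of $\R^D$ to every vertex, subject to polynomial conditions on tuples of bounded size.
We show that deciding whether such a representation exists is fixed-parameter tractable in the treedepth and the size of the conditions, with a single algorithm and a computable time bound.
In particular, geometric thickness, stack number, queue number, and the minimum number of bends in a right-angle-crossing drawing are fixed-parameter tractable in the treedepth alone.
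The proof prunes a treedepth decomposition, as Firbas did in his work on geometric 1-planarity, and analyzes the orders of magnitude of the coordinates of a representation.
This yields a finite certificate that the repeated parts of a graph can be repeated arbitrarily often.
As a by-product, Erd\H{o}s--Szekeres-type statements about semialgebraic predicates are decidable in every dimension, which Bukh and Matou\v{s}ek proved in dimension one.

\keywords{geometric thickness \and RAC drawings \and treedepth \and parameterized complexity \and semialgebraic Ramsey theory}
\end{abstract}

\section{Introduction}

A \emph{semialgebraic representation} of a graph places its vertices in $\R^D$ so that every small set of vertices satisfies polynomial conditions determined by the subgraph it induces. Once edges may carry coordinates too, much of graph drawing takes this form. One example is a straight-line drawing whose edges are split into $\ell$ crossing-free layers; the least possible $\ell$ is the \emph{geometric thickness}. Another is a \emph{RAC drawing}, in which edges are polylines that cross only at right angles. Stack and queue layouts, and representations by intersecting segments or disks, are further examples. The recognition problems are typically NP-hard, and many are $\exists\R$-complete~\cite{compendium}.

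Parameterized algorithms for these problems have been found one problem at a time. Geometric thickness is fixed-parameter tractable in the vertex cover number and in the feedback edge number, and other structural parameters were left open~\cite{thickness}. Brand, Ganian, R\"oder, and Schager~\cite{rac} handle RAC drawings with a budget of $b$ bends when the parameter is the feedback edge number, or the vertex cover number plus $b$. They leave open both dropping $b$ from the parameter and passing to treedepth. Stack and queue number are tractable in the vertex integrity, by a technique called Ramsey pruning~\cite{layouts}, and one-queue layouts are tractable in the treedepth~\cite{queue}. Related recent work treats simultaneous planarity~\cite{sefe} and pattern-avoiding vertex orders~\cite{patterns}.

For treedepth, the difficulty is of a particular kind. Graphs of bounded treedepth are well-quasi-ordered by induced subgraphs~\cite{ding}. Hence each of these problems has finitely many obstructions at each treedepth, which gives a \emph{non-uniform} algorithm~\cite{sparsity}. This argument does not tell us how to find the obstructions. An algorithm in the usual sense must know how many copies of a component guarantee room for arbitrarily many, and each copy may contain repeated components of its own.

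Firbas~\cite{firbas}, extending work of Bannister, Cabello, and Eppstein~\cite{bce}, overcame this difficulty for geometric 1-planarity. His algorithm climbs a treedepth decomposition, keeps a baseline number of sibling components, and discards those that can be glued back into any drawing. The gluing rests on Thomassen's characterization of straightenable 1-planar embeddings~\cite{thomassen}, and we know of no such characterization for thickness or right angles. For the feedback edge number he uses a second idea: sort the degree-2 paths by length and look for a large gap. Above the gap, exact lengths no longer matter.

The simplest case of the repetition question also arises in Ramsey theory. Bukh and Matou\v{s}ek~\cite{bm} gave an algorithm that decides whether there are arbitrarily long sequences of real numbers in which every increasing $k$-tuple satisfies a given semialgebraic predicate. To our knowledge, decidability for sequences of points in $\R^D$ with $D\ge2$ has remained open.

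\subsection{Contributions}

We call the list of conditions that defines a representation problem its \emph{specification} (Definition~\ref{def:spec}). Our main result covers all specifications at once.

\begin{theorem}\label{thm:main}
There are computable functions $f,g$ with the following properties. Given a specification $\Sp$ and an $n$-vertex colored graph $G$ of treedepth at most $d$, one can decide in time $f(|\Sp|,d)\cdot n^{\mathcal O(1)}$ whether $G$ has an $\Sp$-representation. If it has none, then neither has some induced subgraph on at most $g(|\Sp|,d)$ vertices.
\end{theorem}

This settles the treedepth case of the problems above, including both questions on RAC drawings.

\begin{theorem}\label{thm:apps}
The following problems are fixed-parameter tractable when parameterized by treedepth alone:
\begin{enumerate}
\item computing the geometric thickness, the stack number, or the queue number;
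\item given a bound $\beta(e)\in\{0,1,2,3\}$ on the bends of each edge $e$, deciding whether a RAC drawing within these bounds exists, and computing the least total number of bends;
\item recognizing the intersection graphs of any fixed semialgebraic family of sets, such as segments, disks, or unit disks.
\end{enumerate}
\end{theorem}

Unless $\mathrm{P}=\mathrm{NP}$, treedepth cannot be replaced by pathwidth or feedback vertex number in Theorem~\ref{thm:main}. Indeed, geometric 1-planarity is a representation problem on the subdivided graph, and it is NP-complete when either parameter is bounded~\cite{firbas}.

\medskip
We follow the pruning scheme of~\cite{firbas}, and we replace Thomassen's characterization by an analysis of the coordinates. Nested repetition is described by a \emph{system} of semialgebraic conditions on points indexed by a tree of fixed height. The system is \emph{unbounded} if it is solvable however many children each node has (Definition~\ref{def:system}).

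\begin{theorem}\label{thm:decide}
It is decidable whether a given system is unbounded.
\end{theorem}

The proof starts from an infinite, highly regular solution over a real closed field and has two phases.

(i) \emph{Across branches}, we show that different branches of the tree interact only through the orders of magnitude, or \emph{scales}, of certain quantities. The branches can be glued together in any way that respects the order of these scales.

(ii) \emph{Along a branch}, we sort the finitely many scales that occur. Once consecutive ones are separated by large gaps, their values can be prescribed freely, and the coordinates become functions of them.

The outcome is a finite \emph{blueprint} that produces solutions of every size and can be checked by an algorithm. Trees of height one give the following.

\begin{corollary}\label{cor:es}
Given semialgebraic predicates $\Phi_1,\dots,\Phi_m$ on $k$-tuples of points of $\R^D$, one can decide whether the following holds: for every $n$ there is an $N$ such that every sequence of $N$ points has an $n$-term subsequence on which some $\Phi_j$ holds for all increasing $k$-tuples.
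\end{corollary}

Several ingredients have precedents. Lemma~\ref{lem:factor} is the doubling argument of Bukh and Matou\v{s}ek~\cite{bm}. Lemma~\ref{lem:basis} is a form of P\'or's universality theorem for vector sequences~\cite{por}, and it provides what valuation theory calls a separated basis~\cite{baur}. Blueprints are modeled on the construction of Ehrenfeucht and Mostowski~\cite{em}. Computing a threshold from a decision procedure for the limit case goes back to Valk and Jantzen~\cite{vj}. We prove the versions that we need.

\section{Preliminaries}

We use standard notions from parameterized complexity~\cite{fptbook} and write $[n]=\{1,\dots,n\}$.

\paragraph{Treedepth.}
A \emph{decomposition} of a graph $G$ is a rooted forest on $V(G)$ in which the ends of every edge of $G$ are in ancestor relation. Its depth is the largest number of vertices on a root--leaf path, and the \emph{treedepth} of $G$ is the least depth of a decomposition. If $G$ has treedepth at most $d$, then every depth-first search forest is a decomposition of depth less than $2^d$~\cite{sparsity}.

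\paragraph{Real closed fields.}
A \emph{formula} is a first-order formula of ordered rings. It has no parameters unless we say so, and \emph{semialgebraic} means defined by a formula. Besides the compactness theorem, we use two classical facts~\cite{marker}.
\begin{itemize}
\item \emph{Tarski's theorem.} Every formula can be effectively converted into a quantifier-free formula that is equivalent to it in all real closed fields. In particular, the truth of a sentence is decidable and is the same in all such fields.
\item \emph{Definable choice.} For every formula $\varphi(x,y)$ there is a semialgebraic map $f$ such that $\varphi(x,f(x))$ holds whenever $\exists y\,\varphi(x,y)$ does.
\end{itemize}

\begin{definition}\label{def:spec}
A \emph{specification} $\Sp$ consists of integers $D,r$, a finite set of colors, and a semialgebraic set $X_H\subseteq(\R^D)^k$ for each $k\le r$ and each vertex-colored graph $H$ on $[k]$. An \emph{$\Sp$-representation} of a vertex-colored graph $G$ is a map $P\colon V(G)\to\R^D$ such that $(P(v_1),\dots,P(v_k))\in X_H$ whenever distinct vertices $v_1,\dots,v_k$ induce $H$ in this order.
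\end{definition}

\paragraph{Patterns and systems.}
Fix a height $h$. A \emph{node} is a sequence $s\in\Q^{\le h}$ of at most $h$ rationals. Its \emph{level} is its length $|s|$, and its \emph{parent} is obtained by deleting its last entry. Siblings are ordered by their last entries. A \emph{subtree} is a finite nonempty set of nodes closed under taking parents; we list its nodes lexicographically. Two subtrees have the same \emph{pattern} if some bijection between them preserves parents and the order of siblings. Such a bijection is unique.

\begin{definition}\label{def:system}
A \emph{system} consists of integers $h,D$, finitely many \emph{constrained} patterns, and a quantifier-free formula $\Phi_\pi$ for each of them. A \emph{solution} on a set $U$ of nodes, over a real closed field $K$, is a family of points $a_s\in K^D$, $s\in U$, such that $(a_s)_{s\in S}$ satisfies $\Phi_\pi$ for every subtree $S\subseteq U$ with a constrained pattern $\pi$. The system is \emph{unbounded} if it has a real solution on $[n]^{\le h}$ for every $n$.
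\end{definition}

\paragraph{Scales.}
For a nonzero element $x$ of an ordered field, let $\nm{x}=\max(2,|x|,1/|x|)$. Write $x\prec y$ if $\nm{x}^n<\nm{y}$ for all $n\in\mathbb N$, and $x\asymp y$ if neither $x\prec y$ nor $y\prec x$. The classes of $\asymp$ are the \emph{scales}, and $\prec$ orders them linearly. The least scale is that of $1$; we call it \emph{trivial} and its elements \emph{moderate}. For any other $x$, the value $|x|$ is either \emph{infinite} (larger than all integers) or \emph{infinitesimal} (the inverse of an infinite element). We use two immediate facts.
\begin{itemize}
\item If $x\prec y$, then $xy\asymp y$, and $|xy|$ is infinite if and only if $|y|$ is.
\item If no two terms of a nonempty finite sum of nonzero elements have a moderate quotient, then the sum is its largest term in absolute value, times a factor infinitesimally close to $1$.
\end{itemize}
In particular, elements of distinct nontrivial scales are algebraically independent over $\Q$. So a finitely generated ordered field has finitely many scales.

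\section{Deciding Unboundedness via Blueprints}

In this section we prove Theorem~\ref{thm:decide}. Section~\ref{sec:pre1} sets up an infinite solution and studies a node together with its siblings. Section~\ref{sec:phase1} proves the gluing lemma, which is Phase~I. Section~\ref{sec:pre2} contains the gap lemma, and Section~\ref{sec:phase2} uses it in Phase~II to construct the following object.

Given integers $m_0,\dots,m_h\ge0$, a \emph{symbol} is a pair $(s,l)$ of a node $s$ and an index $l\in[m_{|s|}]$. A linear order $\lhd$ on the symbols is \emph{uniform} if it is preserved by the bijection between any two subtrees with the same pattern. An assignment $\tau$ of values to symbols is \emph{$C$-separated} if all values exceed $2^C$ and $\tau(x)^C<\tau(y)$ whenever $x\lhd y$. We write $\tau|_s$ for the tuple of values on the symbols of $s$ and its ancestors.

\begin{definition}
A \emph{blueprint} consists of $m_0,\dots,m_h$, a uniform order, an integer $C\ge1$, and semialgebraic maps $f_j\colon\R^{m_0+\dots+m_j}\to\R^D$ for $0\le j\le h$. It is \emph{valid} for a system if $\bigl(f_{|s|}(\tau|_s)\bigr)_{s\in S}$ satisfies $\Phi_\pi$ for every subtree $S$ with a constrained pattern $\pi$ and every $C$-separated real assignment $\tau$ to the symbols of $S$.
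\end{definition}

\subsection{Preliminaries for Phase~I}\label{sec:pre1}

We begin with a known Ramsey theorem for trees (compare~\cite{kks}).

\begin{lemma}\label{lem:ramsey}
For every pattern $\pi$ and all $c,n$ there is an $N$ with the following property. If the subtrees of $[N]^{\le h}$ with pattern $\pi$ are colored with $c$ colors, then only one color occurs within some subtree that has the pattern of $[n]^{\le h}$.
\end{lemma}
\begin{proof}
We use induction on $h$; a pattern with one node is trivial. Let the children of the root of $\pi$ carry the patterns $\pi_1,\dots,\pi_k$. The induction hypothesis extends to colorings of $k$-tuples of copies of $\pi_1,\dots,\pi_k$, taken from $k$ separate trees. Namely, cut the last $k-1$ trees down to the size required for $(k-1)$-tuples, and color each copy of $\pi_1$ by the coloring it induces on those tuples. Make this coloring constant by shrinking the first tree, and recurse.

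Now keep as many children of the root as Ramsey's theorem requires for $k$-sets, $c$ colors, and target size $n$. For each $k$-set of them in turn, shrink the trees below its members until all copies of $\pi$ through this $k$-set have the same color. Ramsey's theorem finishes the proof. \qed
\end{proof}

A family $(a_s)$ is \emph{indiscernible} if the tuples belonging to any two subtrees with the same pattern satisfy the same formulas.

\begin{lemma}\label{lem:indisc}
Every unbounded system has an indiscernible solution on $\Q^{\le h}$ over some real closed field.
\end{lemma}
\begin{proof}
Take constants for the coordinates of all $a_s$, and write the requirements as a first-order theory. A finite part of it involves a subtree that has a copy in some $[n]^{\le h}$, and finitely many patterns and formulas. In a sufficiently large real solution, color the subtrees by the truth values of these formulas and apply Lemma~\ref{lem:ramsey} once for each pattern. This satisfies the finite part, so the claim follows by compactness. \qed
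\end{proof}

Fix an unbounded system and such a solution $(a_s)$ over a field $K$. We reserve some nodes to serve as reference points. Let $I=\Q\cap(0,1)$ and $Z=\Q\setminus[0,1]$. Nodes and subtrees in $I^{\le h}$ are \emph{inner}. For an inner node $s$, let $F_s\subseteq K$ be the field generated by the coordinates of all points $a_{u\sigma}$, where $u$ is $s$ or an ancestor of $s$, and $\sigma$ is a possibly empty sequence over $Z$. Thus $F_s$ contains the field of its parent. For an inner subtree $S$, let $F_S$ be the field generated by all $F_s$ with $s\in S$.

Let $\iota\colon S\to S'$ be the bijection between two inner subtrees with the same pattern. The map $u\sigma\mapsto\iota(u)\sigma$ again preserves parents and the order of siblings. By indiscernibility it induces an isomorphism $F_S\to F_{S'}$ of ordered fields, which we call \emph{conjugation}.

For the rest of this subsection, let $s=pi$ be an inner node with parent $p$ and last entry $i$. For $x\in F_s$ and $q\in I$, let $x(q)\in F_{pq}$ be the conjugate of $x$. Then $x(i)=x$, and $x(q)=x$ if $x\in F_p$. We call a nonzero $x$ \emph{mobile} if $x(q)\not\asymp x(q')$ for all $q\ne q'$ in $I$.

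\begin{lemma}\label{lem:mobile}
Let $\eta\in F_s$ be mobile, and let $S$ be an inner subtree with $p\in S$ and $s\notin S$. Then $\eta\not\asymp c$ for every nonzero $c\in F_S$.
\end{lemma}
\begin{proof}
Choose $q\ne i$ so close to $i$ that the bijection from $S\cup\{s\}$ to $S\cup\{pq\}$ that fixes $S$ preserves the order of siblings. Conjugation fixes $c$ and maps $\eta$ to $\eta(q)$. Thus $\eta\asymp c$ would imply $\eta(q)\asymp c\asymp\eta$. \qed
\end{proof}

\begin{lemma}\label{lem:sentinel}
Let $x$ be a finite tuple over $F_s$. The map $q\mapsto x(q)$ extends to an open interval $J\supseteq[0,1]$ of $\Q$ such that
\begin{enumerate}
\item the entries of $x(q)$ lie in $F_p$ whenever $q<0$ or $q>1$, and
\item for each $k$, all tuples $(x(q_1),\dots,x(q_k))$ with $q_1<\dots<q_k$ in $J$ satisfy the same formulas.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x$ as a rational function of finitely many generators $a_{u\sigma}$ of $F_s$. Choose $J$ to avoid all entries of the sequences $\sigma$ that occur. Define $x(q)$ by replacing each generator $a_{pi\sigma}$ by $a_{pq\sigma}$. For $q\in Z$, these are generators of $F_p$. The pattern of the nodes involved in $x(q_1),\dots,x(q_k)$ is the same for all increasing $k$-tuples in $J$, which gives the second claim. \qed
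\end{proof}

The next two lemmas describe $F_s$ over $F_p$, first multiplicatively and then additively.

\begin{lemma}\label{lem:factor}
Every nonzero $g\in F_s$ is a product $e\eta$, where $e\in F_p$ and $\eta$ is moderate or mobile.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sentinel} to $g$, put $y_q=|g(q)|$, and pick $\lambda<0$ and $\rho>1$ in $J$. If $y_{q'}/y_q$ is moderate for one pair $q<q'$, it is moderate for all, and we take $e=g(\lambda)$. Otherwise we may assume, after replacing $g$ by $1/g$ if necessary, that $y_{q'}/y_q$ is infinite for all $q<q'$. By Lemma~\ref{lem:sentinel}, one of the following cases holds for all $q<q'<q''$ at once.

If $y_{q''}/y_{q'}\ge y_{q'}/y_q$, take $e=g(\lambda)$. For $q<q'$ in $I$, the element $|\eta(q)|=y_q/y_\lambda$ is infinite and $|\eta(q')|\ge|\eta(q)|^2$.

If $y_{q''}/y_{q'}<y_{q'}/y_q$, take $e=g(\rho)$. For $q<q'$ in $I$, the element $|\eta(q')|^{-1}=y_\rho/y_{q'}$ is infinite and $|\eta(q)|^{-1}\ge|\eta(q')|^{-2}$.

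Inserting indices between $q$ and $q'$ raises the exponent $2$ to any power of $2$. So in both cases $\eta$ is mobile. \qed
\end{proof}

\begin{lemma}\label{lem:basis}
Every finite-dimensional $F_p$-subspace of $F_s$ has a basis $g_1,\dots,g_m$ such that each quotient $g_l/g_{l'}$ with $l\ne l'$ is of the form $e\eta$ with $e\in F_p$ and $\eta$ mobile.
\end{lemma}
\begin{proof}
Take any basis, view it as a vector $x\in F_s^m$, and apply Lemma~\ref{lem:sentinel}. Let $k$ be the dimension of the span of the vectors $x(q)$, $q\in J$, in $K^m$. Some $k$ of them are independent, so any $k$ of them are. If $k<m$, some nonzero linear form over $F_p$ vanishes on $k$ vectors with negative indices, and hence on $x$. This contradicts the independence of the entries of $x$ over $F_p$. So all determinants $\det(x(q_1),\dots,x(q_m))$ with $q_1<\dots<q_m$ are nonzero. They have the same sign, and after negating a basis element if necessary they are positive.

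Choose $\lambda_1<\dots<\lambda_m<0$ and $1<\rho_1<\dots<\rho_m$ in $J$, and set
\[
g_l=\det\bigl(x(\lambda_1),\dots,x(\lambda_{l-1}),\,x,\,x(\rho_{l+1}),\dots,x(\rho_m)\bigr).
\]
Each $g_l$ is positive and is an $F_p$-linear combination of the entries of $x$. Fix $l<m$. For $q<q'$ in $[\lambda_l,\rho_{l+1}]$, let
\[
\langle q,q'\rangle=\det\bigl(x(\lambda_1),\dots,x(\lambda_{l-1}),\,x(q),x(q'),\,x(\rho_{l+2}),\dots,x(\rho_m)\bigr)>0 .
\]
For $q_1<\dots<q_4$ in this range, the three-term Pl\"ucker relation gives
\[
\chi(q_1,q_2,q_3,q_4):=\frac{\langle q_1,q_3\rangle\langle q_2,q_4\rangle}{\langle q_1,q_2\rangle\langle q_3,q_4\rangle}
=1+\frac{\langle q_1,q_4\rangle\langle q_2,q_3\rangle}{\langle q_1,q_2\rangle\langle q_3,q_4\rangle}>1 .
\]
For five increasing indices, it follows that
\[
\bigl(\chi(q_1,q_2,q_3,q_4)-1\bigr)\bigl(\chi(q_2,q_3,q_4,q_5)-1\bigr)=\chi(q_1,q_2,q_4,q_5)>1 .
\]
So $\chi>2$ for some increasing quadruple, and by Lemma~\ref{lem:sentinel} for all of them.

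For $q\in I$ we have $g_l(q)=\langle q,\rho_{l+1}\rangle$ and $g_{l+1}(q)=\langle\lambda_l,q\rangle$. Hence $w=g_{l+1}/g_l$ satisfies $w(q')/w(q)=\chi(\lambda_l,q,q',\rho_{l+1})>2$ for all $q<q'$ in $I$. Inserting intermediate indices shows that $w(q')/w(q)$ is infinite. By taking products, the same holds for $w=g_{l'}/g_l$ with any $l<l'$. Now write $w=e\eta$ as in Lemma~\ref{lem:factor}. Since $\eta(q')/\eta(q)=w(q')/w(q)$ is infinite, $\eta$ is not moderate, so it is mobile.

By Lemma~\ref{lem:mobile}, no two nonzero terms of an $F_p$-linear combination of the $g_l$ have a moderate quotient. The $g_l$ are therefore independent, and they form a basis. \qed
\end{proof}

\subsection{Phase~I: Reducing All Interaction to Scales}\label{sec:phase1}

We can now show that separately realized branches fit together, provided that their scales are in the right order.

\begin{lemma}[Gluing]\label{lem:glue}
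Let $S$ be an inner subtree and $K'$ an ordered field. For each $s\in S$, let $\varphi_s\colon F_s\to K'$ be an embedding of ordered fields that extends the embedding of the parent of $s$. Suppose that
\begin{equation}\label{eq:scales}
x\prec y\ \Longrightarrow\ \varphi_s(x)\prec\varphi_u(y)
\qquad\text{for all $s,u\in S$ and nonzero $x\in F_s$, $y\in F_u$.}
\end{equation}
Then the $\varphi_s$ extend to one embedding $F_S\to K'$ of ordered fields.
\end{lemma}
\begin{proof}
We use induction on $|S|$, and we also show that every scale of $F_S$ occurs in some $F_u$ with $u\in S$. Both claims are trivial if $|S|=1$. Otherwise, let $s$ be a leaf of $S$ with parent $p$. Put $L=F_{S\setminus\{s\}}$, and let $\varphi\colon L\to K'$ be the embedding given by induction. As $\varphi$ and $\varphi_s$ agree on $F_p$, there are two ring homomorphisms on $L\otimes_{F_p}F_s$, given by
\[
\mu(c\otimes g)=cg\in K \qquad\text{and}\qquad \mu'(c\otimes g)=\varphi(c)\varphi_s(g)\in K'.
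\]
We claim that $\mu(z)$ and $\mu'(z)$ are nonzero and have the same sign for every $z\ne0$.

Write $z=\sum_l c_l\otimes g_l$, where the $c_l\in L$ are nonzero and the $g_l$ belong to a basis from Lemma~\ref{lem:basis}. The quotient of two terms of $\mu(z)$ has the form $c\eta$, with $c\in L$ and $\eta\in F_s$ mobile. The corresponding quotient in $\mu'(z)$ is $\varphi(c)\varphi_s(\eta)$. By Lemma~\ref{lem:mobile}, $c\not\asymp\eta$. By induction, $c\asymp\tilde c$ for some $\tilde c\in F_u$ with $u\in S\setminus\{s\}$, and then $\varphi(c)\asymp\varphi_u(\tilde c)$. Now \eqref{eq:scales}, applied to $\tilde c$ and $\eta$, shows that the same one of the two factors has the larger scale in $K$ and in $K'$. Embeddings preserve being infinite and being infinitesimal. So the two quotients are both infinite or both infinitesimal in absolute value. Hence the same term dominates $\mu(z)$ and $\mu'(z)$, and it has the same sign in both. This proves the claim.

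Thus $\mu'\circ\mu^{-1}$ is an order-preserving embedding of the ring generated by $L$ and $F_s$. It extends to the field of fractions, which is $F_S$.

Finally, taking dominant terms in numerator and denominator shows that every nonzero element of $F_S$ has the scale of a product $cg$ with $c\in L$ and $g\in F_s$. Write $g=e\eta$ as in Lemma~\ref{lem:factor}. If $\eta$ is moderate, then $cg\asymp ce\in L$. If $\eta$ is mobile, then $ce\not\asymp\eta$, so $cg$ has the scale of $ce$ or of $\eta$. \qed
\end{proof}

For the finitely many formulas $\Phi_\pi$, finitely many hypotheses of Lemma~\ref{lem:glue} suffice.

\begin{lemma}\label{lem:finite}
There are an integer $n_0\ge1$, finite sets $B_s\subseteq F_s$ for the inner nodes, and formulas $\theta_0,\dots,\theta_h$ with the following properties. The sets $B_s$ on each level are conjugate. Each $B_s$ contains the coordinates of $a_s$ and the set of the parent of $s$. The formula $\theta_{|s|}$ has one variable for each element of $B_s$ and is true of $B_s$.

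Moreover, let $S$ be an inner subtree with a constrained pattern $\pi$, and let $\beta_s\colon B_s\to\R$, $s\in S$, be maps such that
\begin{enumerate}
\item $\beta_s$ extends the map of the parent of $s$ and satisfies $\theta_{|s|}$, and
\item $\nm{\beta_s(x)}^{n_0}<\nm{\beta_u(y)}$ for all nonzero $x\in B_s$, $y\in B_u$ with $x\prec y$.
\end{enumerate}
Then $(\beta_s(a_s))_{s\in S}$ satisfies $\Phi_\pi$.
\end{lemma}
\begin{proof}
For each constrained $\pi$, fix one inner subtree $S$ with this pattern. Take a variable $\xi_{s,x}$ for each $s\in S$ and $x\in F_s$, and consider the following conditions:
\begin{itemize}
\item for each $s$, all quantifier-free formulas in the $\xi_{s,x}$ that are true of the corresponding elements $x$;
\item $\xi_{s,x}=\xi_{p,x}$ whenever $p$ is the parent of $s$ and $x\in F_p$;
\item $\nm{\xi_{s,x}}^n<\nm{\xi_{u,y}}$ for all $n$, whenever $x\prec y$.
\end{itemize}
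A realization in a real closed field is a family of embeddings as in Lemma~\ref{lem:glue}. Their common extension preserves the quantifier-free formula $\Phi_\pi$. So the conditions imply $\Phi_\pi$ for the variables that belong to the points $a_s$. By compactness, finitely many of them already imply it in every real closed field.

Let $B_s$ consist of the set of the parent, the coordinates of $a_s$, and the conjugates of all elements mentioned at level $|s|$ in these finitely many conditions, over all $\pi$. Let $\theta_j$ be the conjunction of the conditions of the first kind used at level $j$, together with the statement that the nonzero elements are nonzero. Let $n_0\ge1$ bound the exponents used. Conjugation transfers the conclusion to all other inner subtrees with pattern $\pi$. \qed
\end{proof}

\subsection{Preliminaries for Phase~II}\label{sec:pre2}

The next lemma resembles the gap argument in~\cite{firbas}. The elements of $E$ stay fixed, and the entries of $t$ may be changed at will as long as the gaps remain large.

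\begin{lemma}[Gaps]\label{lem:gap}
Let $E$ be a subfield of $K$, and let $T$ be a finite tuple of infinite elements of $E$ that represents each nontrivial scale of $E$ exactly once. Let $t$ be a finite tuple of infinite elements of $K$ whose scales are distinct and do not occur in $E$. Order the entries of $(T,t)$ by scale. If a formula with parameters from $E$ holds for $t$, then there is a $C$ such that it holds for every tuple $t'$ over $K$ for which $(T,t')$ is $C$-separated in this order.
\end{lemma}
\begin{proof}
By Tarski's theorem, it suffices to preserve the sign of one nonzero polynomial over $E$, say with $M$ terms. The quotient of two of its terms, evaluated at $t'$, is $c\prod_l (t'_l)^{\alpha_l}$, where $c\in E$ is nonzero and the integers $\alpha_l$ are not all zero. Let $T_c$ be the entry of $T$ with the scale of $c$, or $T_c=2$ if $c$ is moderate. Choose $n\ge1$ with $T_c\le\nm{c}^n$ and $\nm{c}\le T_c^{\,n}$.

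Among $T_c$ and the $t'_l$ with $\alpha_l\ne0$, let $y$ be the last in the order, where $2$ counts as first. Then $y>2^C$. The factor corresponding to $y$, which is $c$ or $(t'_l)^{\alpha_l}$, has absolute value at least $y^{1/n}$ or at most $y^{-1/n}$. Which of the two holds does not depend on $t'$. The product of the other factors has absolute value between $y^{-\kappa/C}$ and $y^{\kappa/C}$, where $\kappa=n+\sum_l|\alpha_l|$. So for large $C$, the quotient has absolute value above $M$ for all such $t'$, or below $1/M$ for all such $t'$.

Choose $C$ to work for all pairs of terms. Then one fixed term determines the sign of the polynomial at every such $t'$, and $t$ itself is one of these tuples. \qed
\end{proof}

\subsection{Phase~II: Prescribing the Scales}\label{sec:phase2}

\begin{lemma}\label{lem:blueprint}
A system is unbounded if and only if it has a valid blueprint.
\end{lemma}
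\begin{proof}
$(\Leftarrow)$: The nodes of $[n]^{\le h}$ have finitely many symbols, so there is a $C$-separated real assignment $\tau$ to them. The points $f_{|s|}(\tau|_s)$ form a solution.

$(\Rightarrow)$: We use the data of Lemma~\ref{lem:finite}. Since $I$ and $\Q$ are isomorphic as orders, it suffices to define the blueprint on inner nodes.

\smallskip\noindent\emph{Symbols.}
Let $E_s=\Q(B_s)$. Going down level by level, choose a tuple $t_s$ of infinite elements of $E_s$ that represents exactly once each nontrivial scale of $E_s$ that does not occur in the field $E_p$ of the parent. For the root, we take $E_p=\Q$. The tuples are finite, and we choose them to be conjugate on each level. Let $m_j$ be their length on level $j$. The concatenation $T_s$ of the tuples of $s$ and its ancestors represents each nontrivial scale of $E_s$ exactly once.

Order the symbols $(s,l)$ by the scale of $t_{s,l}$, and break ties by the lexicographic order of the nodes. No ties occur within a branch. The result is a linear order $\lhd$, and it is uniform because conjugation preserves $\prec$.

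\smallskip\noindent\emph{Local conditions.}
For nonzero $x\in B_s$, let $\tau_x$ be the variable for the entry of $T_s$ with the scale of $x$, or the constant $2$ if $x$ is moderate. Let $\theta_j^+(\beta,\tau)$ be the conjunction of $\theta_j(\beta)$ and the inequalities
\begin{equation}\label{eq:tie}
\tau_x\le\nm{\beta(x)}^{n_1}\qquad\text{and}\qquad\nm{\beta(x)}\le\tau_x^{\,n_1}
\end{equation}
for all these $x$. We choose $n_1\ge1$ so large that $\theta^+_{|s|}$ is true of $(B_s,T_s)$ on every level.

\smallskip\noindent\emph{Extending along a branch.}
For $j=h,\dots,0$ we define a formula $\psi_j(\beta,\tau)$ that implies $\theta_j^+$ and is true of $(B_s,T_s)$ for the nodes $s$ on level $j$. Let $\psi_h=\theta_h^+$. Given $\psi_j$, let $s$ be a node on level $j$ with parent $p$. Let $\omega_j(\beta',\tau',t)$ state that $\beta'$ extends to some $\beta$ with $\psi_j(\beta,(\tau',t))$. This is true of $(B_p,T_p,t_s)$. Lemma~\ref{lem:gap}, applied to $E_p$, $T_p$, and $t_s$, gives a $C_j$ such that
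\[
(*_j)\qquad \text{for all $t$: if $(\tau',t)$ is $C_j$-separated, then $\omega_j(\beta',\tau',t)$}
\]
is true of $(\beta',\tau')=(B_p,T_p)$. For $j\ge1$, let $\psi_{j-1}$ be the conjunction of $\theta^+_{j-1}$ and $(*_j)$. For $j=0$, the tuples $B_p$ and $T_p$ are empty, so $(*_0)$ is a sentence. It holds in $K$, and therefore in $\R$.

Let $C=\max(C_0,\dots,C_h,n_0n_1^2)$, and let $\tau$ be a $C$-separated real assignment to the symbols of a subtree $S$. By $(*_0)$, some real map for the root satisfies $\psi_0$. By $(*_1)$, it extends at each child to a map that satisfies $\psi_1$, and so on. By definable choice, we can make these choices so that the map $\beta_s$ is a semialgebraic function of $\tau|_s$, the same function for all nodes on a level. Set $f_{|s|}(\tau|_s)=\beta_s(a_s)$, and let $f_j$ be zero on tuples that are not $C$-separated.

\smallskip\noindent\emph{Validity.}
The maps $\beta_s$ satisfy the first condition of Lemma~\ref{lem:finite}. For the second, let $x\in B_s$ and $y\in B_u$ with $x\prec y$. Either $x$ is moderate, or its symbol precedes that of $y$ in $\lhd$. In both cases $\tau_x^{\,C}<\tau_y$, and \eqref{eq:tie} yields
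\[
\nm{\beta_s(x)}^{n_0}\le\tau_x^{\,n_0n_1}<\tau_y^{1/n_1}\le\nm{\beta_u(y)} .
\]
So if $S$ has a constrained pattern $\pi$, then $\Phi_\pi$ holds by Lemma~\ref{lem:finite}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:decide}]
Any three nodes lie in a subtree that has a copy in $[3]^{\le h}$. Hence uniform orders correspond to the linear orders on the symbols of $[3]^{\le h}$ that are uniform within this tree. So blueprints have finite descriptions and can be enumerated. The validity of a blueprint needs to be checked on only one subtree per constrained pattern, so it is decidable by Tarski's theorem. So is the existence of a real solution on $[n]^{\le h}$ for a given $n$. We search in parallel for a valid blueprint and for an $n$ without a solution. By Lemma~\ref{lem:blueprint}, exactly one search succeeds. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:es}]
Consider the system of height one which requires every $\Phi_j$ to fail on every increasing $k$-tuple of children of the root. If it is unbounded, the statement fails for $n=k$. Conversely, suppose that the statement fails for some $n$. By Ramsey's theorem, the counterexamples contain arbitrarily long subsequences on which each $\Phi_j$ has a constant truth value. Once such a subsequence has $n$ terms, all these values are false. So the system is unbounded, and Theorem~\ref{thm:decide} applies. \qed
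\end{proof}

\section{Fixed-Parameter Tractability via Treedepth}

We now derive Theorem~\ref{thm:main} from Theorem~\ref{thm:decide}, and then prove Theorem~\ref{thm:apps}.

\subsection{Pruning the Decomposition}

Fix a specification $\Sp$ and a height $h$. Given a colored graph with a decomposition of depth at most $h$, add a common root on level $0$. Label each vertex with its color and with the set of levels of the ancestors adjacent to it. We obtain a \emph{labeled tree} of height at most $h$, with labels from a finite set. Every such tree determines a colored graph, and we call the tree \emph{representable} if this graph has an $\Sp$-representation.

Write $T'\le T$ if $T'$ is isomorphic to a subset of $T$ that is closed under taking parents, with the labels inherited from $T$. Then the graph of $T'$ is an induced subgraph of the graph of $T$, so representability is closed downward. By Higman's lemma and induction on $h$, the relation $\le$ is a well-quasi-order~\cite{ding}.

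The algorithm has a single rule, which depends on a threshold $N\ge1$.

\begin{ruleenv}\label{rule}
Let $v$ be a node such that the rule applies to no proper descendant of $v$. If more than $N$ children of $v$ are roots of isomorphic labeled trees, delete all but $N$ of these trees.
\end{ruleenv}

A tree is \emph{$N$-reduced} if the rule does not apply to it. By induction on $h$, there are finitely many $N$-reduced trees, and they can be listed.

Let $T$ be $N$-reduced. A \emph{full class} is a set of $N$ siblings that are roots of isomorphic trees. Working bottom-up, keep only one member of each full class of $T$ and call it \emph{starred}. For a node $u$ of the resulting tree, let $j(u)$ be the number of starred nodes among $u$ and its ancestors. The \emph{blow-up} $T(n)$ has the nodes $(u,s)$ with $s\in[n]^{j(u)}$. The node $(u,s)$ has the label of $u$, and it is an ancestor of $(u',s')$ if $u$ is an ancestor of $u'$ and $s$ is a prefix of $s'$. In other words, every full class is replaced by $n$ copies, and $T(N)$ is isomorphic to $T$.

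\begin{lemma}\label{lem:blowup}
Given an $N$-reduced tree $T$, one can decide whether $T(n)$ is representable for every $n$.
\end{lemma}
\begin{proof}
For $s\in[n]^{\le h}$, let $a_s$ list the points of all vertices $(u,s)$, padded to a common dimension. The indices $s$ of any $r$ vertices lie in a subtree $S$ with at most $rh+1$ nodes. The colored graph that these vertices induce is determined by their first components, the pattern of $S$, and the positions of their indices in $S$. For each pattern $\pi$ with at most $rh+1$ nodes, let $\Phi_\pi$ be a quantifier-free form of the conjunction of all conditions of $\Sp$ on vertices with indices in a subtree of pattern $\pi$. This system has a real solution on $[n]^{\le h}$ exactly if $T(n)$ is representable. Now apply Theorem~\ref{thm:decide}. \qed
\end{proof}

\begin{lemma}\label{lem:safe}
From $\Sp$ and $h$, one can compute an $N$ such that applying Rule~\ref{rule} exhaustively does not change whether a tree is representable.
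\end{lemma}
\begin{proof}
Call $N$ \emph{good} if all blow-ups of every representable $N$-reduced tree are representable. By Tarski's theorem and Lemma~\ref{lem:blowup}, we can decide whether a given $N$ is good.

A good $N$ exists. Since $\le$ is a well-quasi-order, there are finitely many minimal non-representable trees; let $N$ bound their numbers of nodes. Suppose that $T$ is $N$-reduced and $T(n)$ is not representable. Then $O\le T(n)$ for one of these minimal trees $O$. The copy of $O$ uses at most $N$ children of any node, so $O\le T(N)$, and $T$ is not representable. We can therefore find a good $N$ by testing $N=1,2,\dots$ in turn.

Let $N$ be good, and let the rule reduce $T'$ to $T$. Then $T\le T'$. Every class of siblings that loses members becomes a full class, so induction on the height gives $T'\le T(n)$ for all large $n$. Hence $T'$ is representable if and only if $T$ is. \qed
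\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
A depth-first search gives a decomposition of $G$ of some depth $h<2^d$. Compute $N$ by Lemma~\ref{lem:safe}, and apply Rule~\ref{rule} bottom-up. This takes polynomial time once $N$ is known. What remains is an induced subgraph of $G$ that is representable if and only if $G$ is. Its size is at most that of the largest $N$-reduced tree, and we decide its representability by Tarski's theorem. This size and the time spent outside the pruning have bounds that are computable from $\Sp$ and $h$. Taking maxima over all $h<2^d$ and all specifications of the given size yields $f$ and $g$. \qed
\end{proof}

\subsection{Applications}

To let edges carry coordinates, we pass to the graph $\widehat G$ in which every edge $e$ of $G$ is subdivided by a vertex $v_e$, colored differently from the original vertices. Placing $v_e$ as a leaf below the lower end of $e$ shows that the treedepth grows by at most one. A condition on a bounded number of edges and vertices of $G$ becomes a condition on a bounded tuple in $\widehat G$.

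\begin{proof}[of Theorem~\ref{thm:apps}]
\emph{Layers and pages.} For geometric thickness at most $\ell$, the original vertices are distinct points of the plane, and the first coordinate of $v_e$ is a number in $[\ell]$. No edge may pass through a vertex other than its ends, and no two edges with the same number may cross. For stack and queue layouts, the vertices are distinct real numbers. No two edges $ab,a'b'$ with the same number may satisfy $a<a'<b<b'$ in the case of stacks, or $a<a'<b'<b$ in the case of queues. All of these are specifications computable from $\ell$.

It remains to bound $\ell$. List the vertices in preorder of a decomposition of depth $h<2^d$. The edges whose upper end lies on a given level form stars that occupy disjoint intervals of this order. They form both a stack and a queue, and they do not cross when the vertices are placed in convex position in this order. So all three numbers are at most $h$, and we apply Theorem~\ref{thm:main} for each $\ell\le h$.

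\smallskip\noindent\emph{RAC drawings.} Give $v_e$ a color $j(e)\in\{0,1,2,3\}$, and let its coordinates describe at most $j(e)$ bends of $e$. Being a RAC drawing is a semialgebraic condition on boundedly many edges and vertices at a time, so we obtain one fixed specification. We have to minimize $\sum_e j(e)$ over all colorings $j\le\beta$ for which $\widehat G$ is representable.

By Theorem~\ref{thm:main} and Tarski's theorem, we can compute from $d$ a finite list of colored graphs such that a coloring works if and only if no member of the list occurs as an induced subgraph. So the colorings that work are defined by a monadic second-order formula computable from $d$. Minimizing a linear function of the sizes of the color classes subject to such a formula is fixed-parameter tractable in the formula and the treewidth~\cite{als}. The treewidth of $\widehat G$ is at most $d$.

\smallskip\noindent\emph{Intersection graphs.} The point of a vertex lists the parameters of its set. Two sets must meet if their vertices are adjacent and be disjoint otherwise. This is a specification with $r=2$. \qed
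\end{proof}

\section{Conclusion}

We showed that every representation problem given by semialgebraic conditions of bounded arity is uniformly fixed-parameter tractable in the treedepth. This covers geometric thickness, RAC drawings, linear layouts, and geometric intersection graphs. The same argument decides Erd\H{o}s--Szekeres-type statements in every dimension.

Our thresholds are found by a search, and we give no explicit bound on the function $f$ in Theorem~\ref{thm:main}. Is there a primitive recursive bound? For a fixed problem such as geometric thickness, is there an elementary one?

The proof also depends on having a bounded number of coordinates per vertex and conditions of bounded arity. Representations by arbitrary convex sets are not given in this form. It would be interesting to know whether blueprints can be extended to them.

\begin{thebibliography}{22}

\bibitem{als}
Arnborg, S., Lagergren, J., Seese, D.: Easy problems for tree-decomposable graphs. J. Algorithms \textbf{12}(2), 308--340 (1991)

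\bibitem{bce}
Bannister, M.J., Cabello, S., Eppstein, D.: Parameterized complexity of 1-planarity. J. Graph Algorithms Appl. \textbf{22}(1), 23--49 (2018)

\bibitem{baur}
Baur, W.: On the elementary theory of pairs of real closed fields. II. J. Symb. Log. \textbf{47}(3), 669--679 (1982)

\bibitem{queue}
Bhore, S., Ganian, R., Montecchiani, F., N\"ollenburg, M.: Parameterized algorithms for queue layouts. J. Graph Algorithms Appl. \textbf{26}(3), 335--352 (2022)

\bibitem{rac}
Brand, C., Ganian, R., R\"oder, S., Schager, F.: Fixed-parameter algorithms for computing RAC drawings of graphs. In: GD 2023. LNCS, vol. 14466. Springer (2023)

\bibitem{bm}
Bukh, B., Matou\v{s}ek, J.: Erd\H{o}s--Szekeres-type statements: Ramsey function and decidability in dimension 1. Duke Math. J. \textbf{163}(12), 2243--2270 (2014)

\bibitem{fptbook}
Cygan, M., Fomin, F.V., Kowalik, {\L}., Lokshtanov, D., Marx, D., Pilipczuk, M., Pilipczuk, M., Saurabh, S.: Parameterized Algorithms. Springer (2015)

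\bibitem{thickness}
Depian, T., Fink, S.D., Firbas, A., Ganian, R., N\"ollenburg, M.: Pathways to tractability for geometric thickness. In: SOFSEM 2025. LNCS, vol. 15538, pp. 209--224. Springer (2025)

\bibitem{patterns}
Depian, T., Fink, S.D., Firbas, A., Ganian, R., N\"ollenburg, M., Sieper, M.D.: The (parameterized) complexity of ordering a graph while avoiding a forbidden pattern. arXiv:2608.30667 (2026)

\bibitem{sefe}
Depian, T., Fink, S.D., Firbas, A., Ganian, R., Pfretzschner, M., Rutter, I.: Ramsey meets simultaneous planarity: Vertex integrity and pathwidth. arXiv:2610.16392 (2026)

\bibitem{layouts}
Depian, T., Fink, S.D., Ganian, R., Surianarayanan, V.: Linear layouts revisited: Stacks, queues, and exact algorithms. In: ESA 2025. LIPIcs (2025)

\bibitem{ding}
Ding, G.: Subgraphs and well-quasi-ordering. J. Graph Theory \textbf{16}(5), 489--502 (1992)

\bibitem{em}
Ehrenfeucht, A., Mostowski, A.: Models of axiomatic theories admitting automorphisms. Fund. Math. \textbf{43}, 50--68 (1956)

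\bibitem{firbas}
Firbas, A.: The parameterized complexity of geometric 1-planarity. arXiv:2602.09978 (2026)

\bibitem{kks}
Kim, B., Kim, H.J., Scow, L.: Tree indiscernibilities, revisited. Arch. Math. Logic \textbf{53}, 211--232 (2014)

\bibitem{marker}
Marker, D.: Model Theory: An Introduction. Springer (2002)

\bibitem{sparsity}
Ne\v{s}et\v{r}il, J., Ossona de Mendez, P.: Sparsity: Graphs, Structures, and Algorithms. Springer (2012)

\bibitem{por}
P\'or, A.: Universality of vector sequences and universality of Tverberg partitions. arXiv:1805.07197 (2018)

\bibitem{compendium}
Schaefer, M., Cardinal, J., Miltzow, T.: The existential theory of the reals as a complexity class: A compendium. arXiv:2407.18006 (2024)

\bibitem{thomassen}
Thomassen, C.: Rectilinear drawings of graphs. J. Graph Theory \textbf{12}(3), 335--341 (1988)

\bibitem{vj}
Valk, R., Jantzen, M.: The residue of vector sets with applications to decidability problems in Petri nets. Acta Informatica \textbf{21}, 643--674 (1985)

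\end{thebibliography}

\end{document}
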